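\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
\Large\textbf{A Short Proof of Debye Screening for Relativistic Electrons at Positive Temperature}
\end{center}

\begin{center}
\it Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the Debye screening theorem of Hainzl, Lewin and Seiringer for the reduced Bogoliubov-Dirac-Fock model at positive temperature: a self-consistent state differs from the free vacuum by a trace-class operator, the system is neutral, and the total potential is integrable. The proof needs neither a bootstrap argument nor an evaluation of the linear response. It relies on the invertibility of the Fermi-Dirac function and on the fact that a product of two square-integrable functions is integrable.
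\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

In the mean-field approximation without photons and without exchange term, an equilibrium state of the electron-positron field at temperature $T>0$ is a solution of
\begin{equation}\label{SCF}
\gamma=f(D_\gamma),\qquad D_\gamma=D^0+V,\qquad
V=\alpha\,(\rho_{\gamma-\gamma^0}-\nu)\ast\frac1{|x|},
\end{equation}
where
\[
f(t)=\frac12\left(\frac1{1+e^{t/T}}-\frac1{1+e^{-t/T}}\right)=-\frac12\tanh\frac{t}{2T}.
\]
The unknown $\gamma$ is the one-body density matrix minus $1/2$. The free Dirac operator is $D^0=-i\bm{\alpha}\cdot\nabla+\beta$, the free vacuum is $\gamma^0=f(D^0)$, and $\alpha>0$ is the coupling constant. The function $\nu$ is an external density of charge and $\rho_{\gamma-\gamma^0}$ is the density that it induces. All operators carry an ultraviolet cut-off.

This is the \emph{reduced Bogoliubov-Dirac-Fock} model. Its zero temperature version originates in \cite{CI} and was analyzed in \cite{HLS,GLS}. In that case the vacuum compensates only a part of a weak external charge. Hainzl, Lewin and Seiringer \cite{HLSe} introduced the model for $T>0$ and proved that the compensation is then complete, whatever the size of $\nu$: the operator $\gamma-\gamma^0$ is trace-class, the total charge vanishes and $V\in L^1(\R^3)$. This is their \emph{Debye screening} theorem \cite[Thm.~3]{HLSe}. Screening at positive temperature was later studied for small defects in non-relativistic crystals by Levitt \cite{Lev}, and in a macroscopic limit by Chenn and Sigal \cite{CS}. It also motivates recent work on the Dirac field in electromagnetic fields \cite{BM,Mor}. For the theorem of \cite{HLSe}, the original proof is the only one we know of.

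That proof separates from $\rho_{\gamma-\gamma^0}$ the term $-\chi\ast V$ which is linear in $V$, and inverts the Fourier multiplier $|k|^2+4\pi\alpha\widehat\chi(k)$. We keep this idea. In \cite{HLSe} it is carried out in two parts. One is a bootstrap, which takes $V$ from $L^6$ through $L^3$ and $L^2$ to $L^1$ by the Kato-Seiler-Simon inequality in several Schatten classes. The other, and longer, part shows that the inverse multiplier has an integrable kernel. For this, $\widehat\chi$ is reduced to explicit double integrals by the changes of variables of Pauli and Rose, as in \cite{GLS}. Its regularity and its behavior at the cut-off are read off from these formulas, and three integrations by parts give the decay of the kernel.

\bigskip

Our purpose is to show that both parts can be avoided.

The first observation is that \eqref{SCF} can be \emph{read backwards}, as
\[
D_\gamma-D^0=f^{-1}(\gamma)-f^{-1}(\gamma^0).
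\]
Since $\gamma-\gamma^0$ is Hilbert-Schmidt by assumption, so is the left side, and this gives $V\in L^2(\R^3)$ at once. Everything beyond first order in $V$ is then trace-class, so that no bootstrap is needed.

The second observation is that $\chi$ is best examined \emph{in position space}. There it is a superposition of products of two $L^2$ functions, hence it is in $L^1(\R^3)$. Together with the sign of $\widehat\chi$, which comes from $f'<0$, this is all one needs to invert the multiplier in $L^1(\R^3)$ by a geometric series. The smoothness of $\widehat\chi$ plays no role, and neither does the algebra of the Dirac matrices.

The tools with which we exploit these two observations are classical. The inversion in $L^1$ is a case of Wiener's lemma \cite{Wie}, and the few lines in which we prove it are an adaptation of Newman's argument \cite{New}. The sign of $\widehat\chi$ is obtained from Cauchy's formula and the usual sum over states, as in \cite{Lev}, where the method is traced to Nier \cite{Nie}.

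\bigskip

Section~\ref{sec:model} fixes the setting and states the theorem. Section~\ref{sec:proofs} contains the complete proof, which uses no result of the works quoted above.

\section{The reduced Bogoliubov-Dirac-Fock model}\label{sec:model}

\subsection{States and densities}

Our Fourier transform is $\widehat u(k)=\int e^{-ik\cdot x}u(x)\,dx$, so that $\widehat{u\ast v}=\widehat u\,\widehat v$. We fix a cut-off $\Lambda>0$, put $B=\{p\in\R^3\ |\ |p|<\Lambda\}$, and let $\Pi$ be the orthogonal projector onto
\[
\gH_\Lambda=\big\{\psi\in L^2(\R^3,\C^4)\ |\ \widehat\psi=0\text{ a.e. outside }B\big\}.
\]
We write $\gS_1$ and $\gS_2$ for the trace class and the Hilbert-Schmidt class. On $\gH_\Lambda$, the operator $D^0$ is the bounded Fourier multiplier given by the hermitian matrix $D^0(p)=\bm\alpha\cdot p+\beta$. In particular $\gamma^0=f(D^0)$ satisfies $\norm{\gamma^0}<1/2$. As in \cite{HLSe}, the states are the elements of
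\[
\cK=\big\{\gamma\ |\ \gamma^*=\gamma,\ -\tfrac12\leq\gamma\leq\tfrac12,\ \gamma-\gamma^0\in\gS_2(\gH_\Lambda)\big\}.
\]

Because of the cut-off, an operator $Q\in\gS_2(\gH_\Lambda)$ has a continuous kernel, bounded by a constant times $\norm{Q}_{\gS_2}$. Its density is $\rho_Q(x)=\tr_{\C^4}Q(x,x)$. We recall the standard facts that, for $r=1,2$, the maps
\begin{equation}\label{basic}
u\in L^r(\R^3)\mapsto \Pi u\Pi\in\gS_r(\gH_\Lambda),\qquad
Q\in\gS_r(\gH_\Lambda)\mapsto\rho_Q\in L^r(\R^3)
\end{equation}
are bounded. Indeed, $\Pi$ is the convolution with an $L^2$ function, hence $\norm{u\Pi}_{\gS_2}=c_\Lambda\norm{u}_{L^2}$. This settles the first map for $r=2$, and for $r=1$ one writes $u$ as a product of two $L^2$ functions. The second map is treated by duality: for bounded $u$ of compact support, $|\int\rho_Qu|=|\tr(Q\Pi u\Pi)|$ is at most $c_\Lambda\norm{Q}_{\gS_2}\norm{u}_{L^2}$ and at most $\norm{Q}_{\gS_1}\norm{u}_{L^\infty}$.

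\subsection{Debye screening}

If $\rho_{\gamma-\gamma^0}-\nu$ has a finite Coulomb energy, the meaning of \eqref{SCF} is the usual one: $V\in L^6(\R^3)$ and $D_\gamma=D^0+\Pi V\Pi$. In order to cover every $\gamma\in\cK$ we ask for less. We say that $\gamma$ solves \eqref{SCF} if there is a real tempered distribution $V$ such that
\begin{equation}\label{Poisson}
-\Delta V=4\pi\alpha\,(\rho_{\gamma-\gamma^0}-\nu)
\end{equation}
and $\gamma=f(D_\gamma)$, where $D_\gamma$ is a self-adjoint operator on $\gH_\Lambda$ having the same matrix elements as $D^0+V$ between functions whose Fourier transforms are in $C_c^\infty(B,\C^4)$.

\begin{thm}[{\bf Debye Screening} \cite{HLSe}]\label{thm:Debye}
Let $T>0$, $\alpha>0$ and $\nu\in L^1(\R^3)$, and let $\gamma\in\cK$ be a solution of \eqref{SCF}. Then $\gamma-\gamma^0\in\gS_1(\gH_\Lambda)$, $\rho_{\gamma-\gamma^0}\in L^1(\R^3)$,
\begin{equation}\label{Debye}
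\int_{\R^3}\rho_{\gamma-\gamma^0}=\int_{\R^3}\nu
\qquad\text{and}\qquad
\big(\rho_{\gamma-\gamma^0}-\nu\big)\ast\frac1{|x|}\in L^1(\R^3).
\end{equation}
\end{thm}

\begin{remark}
In \cite[Thm.~3]{HLSe} it is assumed in addition that $\nu$ has a finite Coulomb energy. The reduced free energy then has a unique minimizer, which solves \eqref{SCF} by \cite[Thm.~2]{HLSe}. This is the state to which Theorem~\ref{thm:Debye} is applied there.
\end{remark}

\begin{remark}
The proof works equally well when $B$ is any bounded nonempty open set and $D^0(p)$ is any bounded measurable family of hermitian matrices. On the other hand, it does not give the pointwise decay of the kernel $b$ below, which is studied in \cite{HLSe} on the way to the theorem.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:Debye}}

We write $Q=\gamma-\gamma^0$ and $W=D_\gamma-D^0$.

\medskip

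\noindent\emph{Step 1: $V$ is square-integrable.}
As $Q$ is compact and $\norm{\gamma^0}<1/2$, the points $\pm1/2$ are not in the essential spectrum of $\gamma$. They are not eigenvalues of $\gamma=f(D_\gamma)$ either, since $f$ does not take these values. Therefore $s:=2\max(\norm\gamma,\norm{\gamma^0})<1$. It follows that $D_\gamma=f^{-1}(\gamma)$ is bounded, and the power series of $f^{-1}(y)=-2T\operatorname{artanh}(2y)$ gives
\[
W=-2T\sum_{n\text{ odd}}\frac{(2\gamma)^n-(2\gamma^0)^n}{n}.
\]
By telescoping, $\norm{(2\gamma)^n-(2\gamma^0)^n}_{\gS_2}\leq 2ns^{n-1}\norm{Q}_{\gS_2}$. Hence $W\in\gS_2$.

This means that the kernel $(2\pi)^{-3}\widehat V(p-q)$ of $W$ in momentum space is in $L^2(B\times B)$. Putting $p=q+k$ and restricting to $|q|,|k|<\Lambda/2$, we see that $\widehat V$ is an $L^2$ function on $\{|k|<\Lambda/2\}$. On $\{|k|>\Lambda/4\}$ we have $\widehat V=4\pi\alpha|k|^{-2}(\widehat{\rho_Q}-\widehat\nu)$ by \eqref{Poisson}. This is square-integrable too, because $\widehat{\rho_Q}\in L^2$ and $\widehat\nu\in L^\infty$. Thus $V\in L^2(\R^3)$ and $W=\Pi V\Pi$.

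\medskip

\noindent\emph{Step 2: The linear response.}
The function $f$ is holomorphic in the strip $|\operatorname{Im}z|<\pi T$. We integrate over a positively oriented rectangle in this strip enclosing the spectra of $D_\gamma$ and $D^0$. On it, $R_z=(z-D_\gamma)^{-1}$ and $R^0_z=(z-D^0)^{-1}$ are uniformly bounded. Cauchy's formula and the identity $R_z=R^0_z+R_zWR^0_z$ yield
\begin{equation}\label{Cauchy}
Q=\frac1{2\pi i}\oint f(z)\,R_zWR^0_z\,dz.
\end{equation}
Using the same identity again, we get $Q=Q_1+Q_2$ with
\[
Q_1=\frac1{2\pi i}\oint f(z)\,R^0_zWR^0_z\,dz,\qquad
Q_2=\frac1{2\pi i}\oint f(z)\,R_zWR^0_zWR^0_z\,dz.
\]
The operator $Q_2$ contains two Hilbert-Schmidt factors. Hence it is trace-class, and $\rho_{Q_2}\in L^1(\R^3)$.

Next, $R^0_z\Pi$ is the convolution with the matrix-valued function $G_z$ defined by $\widehat{G_z}(p)=\mathbf 1_B(p)(z-D^0(p))^{-1}$, which is bounded in $L^2\cap L^\infty$ uniformly on the contour. The kernel of $R^0_zWR^0_z$ is the continuous function $\int G_z(x-y)V(y)G_z(y-x')\,dy$. Taking $x'=x$, we find
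\begin{equation}\label{chi}
\boxed{\ \rho_{Q_1}=-\chi\ast V,\qquad
\chi(x)=-\frac1{2\pi i}\oint f(z)\tr_{\C^4}\big[G_z(x)G_z(-x)\big]\,dz.\ }
\end{equation}
By the Cauchy-Schwarz inequality, $\chi\in L^1(\R^3)$.

The Fourier transform of a product being a convolution, we have
\[
\widehat\chi(k)=(2\pi)^{-3}\int_{B\cap(B+k)}M(p,p-k)\,dp,
\]
where, for $p,q\in B$,
\[
M(p,q)=-\frac1{2\pi i}\oint f(z)\tr_{\C^4}\big[\widehat{G_z}(p)\widehat{G_z}(q)\big]\,dz
=-\sum_{j,\ell=1}^4\frac{f(\lambda_j)-f(\mu_\ell)}{\lambda_j-\mu_\ell}\,|\langle u_j,v_\ell\rangle|^2.
\]
Here $(u_j)$ and $(v_\ell)$ are orthonormal eigenbases of $D^0(p)$ and $D^0(q)$, with eigenvalues $\lambda_j$ and $\mu_\ell$, and the quotient stands for $f'(\lambda_j)$ when $\lambda_j=\mu_\ell$. Since $f'<0$ on $\R$, we have $M>0$. Consequently $\widehat\chi\geq0$ and $\widehat\chi(0)>0$.

\medskip

\noindent\emph{Step 3: $V$ is integrable.}
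With $\rho_Q=-\chi\ast V+\rho_{Q_2}$, Poisson's equation \eqref{Poisson} becomes
\begin{equation}\label{screened}
\big(|k|^2+4\pi\alpha\widehat\chi(k)\big)\widehat V(k)=4\pi\alpha\big(\widehat{\rho_{Q_2}}(k)-\widehat\nu(k)\big).
\end{equation}
We solve it with the following statement, proved in Section~\ref{sec:Wiener}.

\begin{prop}[{\bf A Case of Wiener's Lemma}]\label{prop:Wiener}
If $h\in L^1(\R^3)$ satisfies $\widehat h\geq0$ and $\widehat h(0)>0$, then $(|k|^2+\widehat h(k))^{-1}$ is the Fourier transform of a function $b\in L^1(\R^3)$.
\end{prop}

By Step 2 we may take $h=4\pi\alpha\chi$, and \eqref{screened} gives
\[
V=4\pi\alpha\; b\ast(\rho_{Q_2}-\nu)\in L^1(\R^3).
\]
This is the second assertion in \eqref{Debye}. It implies $W=\Pi V\Pi\in\gS_1$ by \eqref{basic}, then $Q\in\gS_1$ by \eqref{Cauchy}, and therefore $\rho_Q\in L^1(\R^3)$.\footnote{The convolution in \eqref{Debye} is thus an absolutely convergent integral for a.e.\ $x$. It does equal $V/\alpha$, since the difference is harmonic and belongs to $L^1+L^4$.} Finally, both sides of
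\[
|k|^2\widehat V(k)=4\pi\alpha\big(\widehat{\rho_Q}(k)-\widehat\nu(k)\big)
\]
are now continuous, and at $k=0$ we obtain $\int\rho_Q=\int\nu$.\qed

\subsection{Proof of Proposition \ref{prop:Wiener}}\label{sec:Wiener}

As in \cite{New}, we expand around a smooth approximation. Since $\widehat h$ is continuous, the assumptions provide a $\delta>0$ with $|k|^2+\widehat h(k)\geq3\delta(1+|k|^2)$ for all $k$. Split $h=h_0-h_1$, where $h_0\in L^1$ has compact support and $\norm{h_1}_{L^1}\leq\delta$. Then $a(k):=|k|^2+\widehat{h_0}(k)$ satisfies $|a(k)|\geq2\delta(1+|k|^2)$, and
\begin{equation}\label{series}
\frac1{|k|^2+\widehat h}=\frac1{a-\widehat{h_1}}=\sum_{n\geq1}a^{-n}\,\big(\widehat{h_1}\big)^{n-1}.
\end{equation}
All derivatives of $\widehat{h_0}$ are bounded, so $|\nabla a|+|\Delta a|\leq C|a|$. Therefore
\[
\big|(1-\Delta)(a^{-n})\big|\leq Cn^2|a|^{-n}\leq \frac{Cn^2(2\delta)^{-n}}{1+|k|^2},
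\]
where $C$ denotes constants independent of $n$. Define $b_n$ by $\widehat{b_n}=a^{-n}$. As $(1+|\cdot|^2)^{-1}\in L^2(\R^3)$, the Cauchy-Schwarz inequality and Plancherel's theorem give
\[
\norm{b_n}_{L^1}\leq C\norm{(1+|x|^2)b_n}_{L^2}\leq Cn^2(2\delta)^{-n}.
\]
The $n$th term of \eqref{series} is the Fourier transform of $b_n\ast h_1\ast\cdots\ast h_1$, with $n-1$ factors $h_1$. This function has $L^1$ norm at most $C\delta^{-1}n^22^{-n}$. The sum over $n$ thus converges in $L^1(\R^3)$, to the required $b$.\qed

\end{document}
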